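\documentclass[aps,prl,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\br}{{\bf r}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bW}{{\bf W}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Locating the Exact Quantum Levels of Billiards with Arbitrary Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-classical evolution operator of a billiard, averaged
over trajectories of length $\ell$, gives the first $N$ exact Dirichlet or
Neumann levels with a mean error of at most $C(k_N\ell)^{2\gamma}$ level
spacings. Here $k_N$ is the $N$th wavenumber, $C$ is independent of $N$, and
$\gamma>1/2$ is read off from the boundary. Flights of a fixed fraction of a
wavelength thus achieve any prescribed accuracy at arbitrarily high energy, in
every piecewise smooth planar billiard without cusps. The exponent is optimal
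for the circle and for all non-convex polygons.
\end{abstract}

\maketitle

Semiclassical quantization replaces the wave equation by classical paths, at
the price of an error that cannot be adjusted. For planar billiards, the levels
obtained from the trace formula \cite{MC} or from the transfer operator
\cite{bogo} are expected to miss the exact ones by an amount that remains
finite on the scale of the mean level spacing \cite{accuracy}. For the Sinai
billiard, it has been argued that the error eventually exceeds this spacing
\cite{dahlqvist}.

Biswas \cite{db98} observed that the paths need not be periodic. Let
$(q_t,v_t)$ be the trajectory that starts at $q$ with velocity
$v=(\cos\varphi,\sin\varphi)$, and let $b(t)$ count its bounces. With $\eta=-1$
for Dirichlet and $\eta=1$ for Neumann walls, the quasi-classical evolution
operator \cite{caustics} and its projection on configuration space are
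\begin{equation}
L^tF(q,v)=\eta^{b(t)}F(q_t,v_t),\qquad
A_\ell f(q)=\langle L^\ell f\rangle
=\frac1{2\pi}\int_0^{2\pi}d\varphi\;\eta^{b(\ell)}f(q_\ell).
\label{eq:def}
\end{equation}
By comparing periodic orbit sums for marginally unstable billiards, he related
the frequencies on each invariant surface to the semiclassical levels. For the
right triangle with angles $(\pi/5,3\pi/10)$, the resulting error was about
8 percent of a spacing. His later papers treat eigenfunctions and polygonalized
chaotic billiards \cite{dblater}, and propose that the eigenvalues of $A_\ell$
are approximately $J_0(k_n\ell)$, where $E_n=k_n^2$ are the quantum levels
\cite{db06}. The evidence is semiclassical and numerical, and gives no bound on
the error. The average over $\varphi$ is essential here: on almost every
invariant surface of that triangle, the flow has no non-constant square
integrable eigenfunction \cite{AD}.

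This paper makes the correspondence a theorem about the {\it exact} spectrum,
for integrable, pseudo-integrable and chaotic billiards alike. The flight
length $\ell$ is used as a control parameter. We show that the mean error, in
units of the level spacing, is bounded by a power of $k\ell$ with no further
dependence on the energy. This is delicate because the spacing between
eigenvalues of $A_\ell$ is only of order $\ell^2$, while a fraction of order
$\ell$ of the flights strike the wall.

Related operators have been studied as random walks on closed manifolds
\cite{sunada,LM}. The closest rigorous work is that of Lebeau and Michel
\cite{LM}, who compare the average over a small ball with the corresponding
function of the Laplacian, as we do for $A_\ell$. They state an $O(\ell^2)$
error for a fixed number of levels, and a Weyl law whose remainder in two
dimensions is $O(k)$ levels. Diaconis, Lebeau and Michel \cite{DLM} obtain the
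low Neumann levels of a Lipschitz domain as limits for a Metropolis walk, and
the splitting in Eq.~(\ref{eq:smooth}) below has a counterpart in their work.
The new points here are the treatment of specular walls and corners, the
exponent, and the uniformity in energy on the scale of one level spacing.

We consider a bounded connected Lipschitz domain $\Omega$ in the plane, whose
wall consists of finitely many arcs that are smooth up to their ends. A corner
is a junction with interior angle $\alpha\ne\pi$, where $0<\alpha<2\pi$. We put
$\nu=\pi/\alpha$, call the corner diffractive if $\nu$ is not an integer, and
write $\nu_*$ for the least $\nu$ among the diffractive corners ($\infty$ if
there are none). The exponent that governs the error is
\begin{equation}
\gamma=\nu_*\quad\text{for a polygon},\qquad
\gamma=\min(1,\nu_*)\quad\text{otherwise},
\label{eq:gamma}
\end{equation}
so that $\gamma>1/2$. Let $H=-\nabla^2$, with form domain $V=H_0^1(\Omega)$ or
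$H^1(\Omega)$, levels $E_1\le E_2\le\cdots$ and real orthonormal eigenfunctions
$u_n$. The mean level spacing is the constant $4\pi/|\Omega|$.

Almost every trajectory avoids the junctions and has finitely many bounces in
finite time, and the flow preserves $d^2q\,d\varphi/2\pi$ \cite{CFS}. Hence
$L^t$ is a unitary group, and time reversal shows that $A_\ell$ is a
self-adjoint contraction. Let $\tau_1\le\tau_2\le\cdots$ be the min-max values
of $T=1-A_\ell$. The levels $\tilde E_n$ predicted by the trajectories are
defined as the smallest non-negative solutions of
\begin{equation}
J_0\big(\ell\,\tilde E_n^{1/2}\big)=1-\tau_n .
\label{eq:recipe}
\end{equation}
We shall prove that the mean of $|\tilde E_n-E_n|$ over $n\le N$ is at most
$C(k_N\ell)^{2\gamma}$ whenever $k_N\ell\le c$.

Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend
only on $\Omega$, and $\ell$ is below a threshold that depends only on
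$\Omega$. We write $B(p,s)$ for a disc and $\rho(q)$ for the distance to the
nearest corner ($\infty$ if there is none). As there are no cusps, we can fix
$a\ge20$ such that the wall inside $B(q,10\ell)$ lies on a single corner-free
arc, whose tangent turns by $O(\ell)$, whenever $\rho(q)\ge a\ell/4$.

It helps to look first at free motion. If $(\nabla^2+k^2)W=0$ in a disc of
radius greater than $t$ about $q$, expansion in Bessel functions gives the
classical mean value formulas
\begin{equation}
\langle W(q+tv)\rangle=J_0(kt)\,W(q),\qquad
\langle v\,W(q+tv)\rangle=\frac{J_1(kt)}{k}\,\nabla W(q),
\label{eq:mean}
\end{equation}
where $J_1(kt)/k$ means $t/2$ if $k=0$. Thus
$A_\ell u_n(q)=J_0(k_n\ell)u_n(q)$ when $q$ is farther than $\ell$ from the
wall. This remains true near a straight edge, since odd or even reflection
continues $u_n$ across the edge and straightens the flight. All errors
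therefore come from corners and curvature. To control them we first compare $T$
with the kinetic energy, then estimate the defect in the mean value formula,
and finally convert this estimate into one for the levels.

Let $g\in V$ be smooth up to the wall. Then $L^tg$ is continuous in $t$ through
every bounce, so that
\begin{equation}
L^\ell g-g=\int_0^\ell dt\;L^t(v\cdot\nabla g).
\label{eq:ftc}
\end{equation}
By density this holds for all $g\in V$. Since
$(f,Tf)=\frac12\|L^\ell f-f\|^2$ and
$\langle(v\cdot\nabla g)^2\rangle=\frac12|\nabla g|^2$, we get
\begin{equation}
0\le(g,Tg)\le\frac{\ell^2}{4}\|\nabla g\|^2,\qquad\text{and hence}\qquad
0\le\tau_n\le\frac{\ell^2E_n}{4}.
\label{eq:upper}
\end{equation}
We also need a converse: {\it for every $f\in L^2(\Omega)$ there is a $g\in V$
with}
\begin{equation}
\|f-g\|^2+\ell^2\|\nabla g\|^2\le C\,(f,Tf).
\label{eq:smooth}
\end{equation}

To prove it, put $e(q)=\langle|L^\ell f-f|^2\rangle$, so that $\int e=2(f,Tf)$.
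Let $B$ be a disc of radius $\ell$ whose concentric triple $3B$ lies in
$\Omega$. The displacement $z$ after two independent free flights has density
$[\pi^2|z|(4\ell^2-|z|^2)^{1/2}]^{-1}\ge(2\pi^2\ell^2)^{-1}$ for $|z|<2\ell$.
With $f_B$ the mean of $f$ on $B$, the triangle inequality along the two
flights gives
\begin{equation}
\frac1\pi\int_B|f-f_B|^2
=\frac{1}{2\pi^2\ell^2}\int_B\!\int_B|f(q)-f(q')|^2\le4\int_{2B}e .
\label{eq:two}
\end{equation}
Now take $p\in\Omega$ and let $\Omega_p=\Omega\cap B(p,a\ell)$. The uniform
cone property of a Lipschitz domain provides a unit vector $v_0$, and an
integer $M$ depending only on $\Omega$, with two properties. The disc
$B(p+M\ell v_0,(a+4)\ell)$ lies in $\Omega$, and so does the segment from $q$
to $q+M\ell v$ whenever $q\in\Omega_p$ and $|v-v_0|\le1/M$. These segments end
in $B_*=B(p+M\ell v_0,(a+1)\ell)$. Let $f_p$ be the mean of $f$ on $B_*$.
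Covering $B_*$ by a fixed number of overlapping discs and using
Eq.~(\ref{eq:two}) on each, we bound $\int_{B_*}|f-f_p|^2$ by a constant times
the integral of $e$ nearby. We then cut each segment into $M$ free flights,
apply the triangle inequality, and integrate over $q$ and $v$. The result is
\begin{equation}
\int_{\Omega_p}|f-f_p|^2\le C\int_{\Omega\cap B(p,C\ell)}e .
\label{eq:local}
\end{equation}

For Dirichlet walls, $f_p$ may be replaced by $0$ in Eq.~(\ref{eq:local}) when
$p$ is within $2\ell$ of the wall. Indeed, choose a wall point $p'$ with
$|p'-p|\le a\ell/2$ and $\rho(p')\ge a\ell/4$. The flights that start in
$\Omega\cap B(p',\ell/4)$, within an angle $\pi/8$ of the outward normal at
$p'$, have measure at least $c\ell^2$. They stay in $\Omega_p$ and bounce
exactly once, so that
\[
4f_p^2\le3\left(|L^\ell f-f|^2+|f(q)-f_p|^2+|f(q_\ell)-f_p|^2\right).
\]
Integration over these flights and invariance of the measure bound
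$\ell^2f_p^2$ by a constant times the right side of Eq.~(\ref{eq:local}). We
make this replacement.

Finally, take a maximal $\ell$-separated set of points $p\in\Omega$, and a
partition of unity $\chi_p$ on $\Omega$ supported in the discs $B(p,2\ell)$,
with $|\nabla\chi_p|\le C/\ell$. The function $g=\sum f_p\chi_p$ lies in $V$
and satisfies $g-f=\sum(f_p-f)\chi_p$ and $\nabla g=\sum(f_p-f)\nabla\chi_p$.
The discs in Eq.~(\ref{eq:local}) have bounded overlap, and
Eq.~(\ref{eq:smooth}) follows.

We turn to the defect in the mean value formula. Choose a cutoff $K\ge k_2$
such that $\eps=K\ell$ is below a small constant, and let $\Pi$ project on the
states with $k_n\le K$. For these states define
\begin{equation}
t_n=1-J_0(k_n\ell),\qquad r_n=Tu_n-t_nu_n,\qquad R_{mn}=(u_m,r_n).
\end{equation}
We claim that {\it there are numbers $\sigma_n$ such that}
\begin{equation}
\|r_n\|\le\sigma_n,\qquad
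|(g,r_n)|\le\sigma_n\,\ell\,\|\nabla g\|\quad(g\in V),\qquad
\|R\|_1+\sum_{k_n\le K}\sigma_n^2\le C\eps^{2+2\gamma},
\label{eq:res}
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

Single eigenfunctions are hard to control, so we treat them all at once. Bold
symbols denote vectors indexed by the states with $k_n\le K$, as in
$\bu(q)=(u_n(q))$, and carry the Euclidean norm. On a Lipschitz domain,
$\|e^{-sH}f\|_\infty\le Cs^{-1/2}\|f\|$ for $s\le k_2^{-2}$ \cite{davies}.
Taking $s=K^{-2}$, we find for every normalized $f=\Pi f$ that
\begin{equation}
|f|\le CK,\qquad|\nabla^2f|\le CK^3,\qquad\text{and hence}\qquad
|\bu(q)|=\sup_f|f(q)|\le CK .
\label{eq:sup}
\end{equation}

Suppose first that $\Omega$ is a polygon. Then $\br$ vanishes outside the
sectors $\rho<a\ell$. In polar coordinates $(\rho,\theta)$ at a corner,
separation of variables gives
\begin{equation}
u_n=\sum_{j\ge0}a_{nj}\,J_{j\nu}(k_n\rho)\,\Theta_j(\theta),
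\label{eq:bessel}
\end{equation}
with $\Theta_j=\sin j\nu\theta$ for Dirichlet and $\Theta_j=\cos j\nu\theta$
for Neumann walls. By unfolding, $L^\ell u_n$ is this series evaluated at
$q+\ell v$, with $\theta$ continued along the straight segment. If $\nu$ is an
integer, the series is a single-valued solution in a full disc, and $r_n=0$ by
Eq.~(\ref{eq:mean}). For any $\nu$, the same reasoning shows that the term
$j=0$ contributes nothing to $r_n$.

Let $\bu'$ be the sum of the terms with $j\ge1$, and put $\rho_0=\delta/K$ with
$\delta\le1$ a small constant. The vector $(a_{nj}J_{j\nu}(k_n\rho_0))_n$ is a
Fourier coefficient of $\bu$ on the arc $\rho=\rho_0$, so its norm is at most
$CK$. For $0<x\le1$, $J_\mu(x)$ lies between $3/4$ and $1$ times
$(x/2)^\mu/\Gamma(\mu+1)$. The $j$th term of $\bu'$ therefore has norm at most
$CK(\rho/\rho_0)^{j\nu}$ for $\rho\le\rho_0$. Summing for $\rho\le\rho_0/2$,
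and using Eq.~(\ref{eq:sup}) for larger $\rho$, we obtain
\begin{equation}
|\bu'|\le CK(K\rho)^\nu .
\label{eq:prime}
\end{equation}
Hence $|\br|\le CK\eps^\nu$ in the sector.

The average over straight flights commutes with rotations and reflections about
the corner. It thus maps each term of Eq.~(\ref{eq:bessel}) to a radial
function times the same $\Theta_j$, and $r_n$ has no $j=0$ component. This has
two consequences. First, the sector contributes $\int\bu'\,\br^{\sf T}$ to $R$,
a matrix of trace norm at most $\int|\bu'||\br|\le C\eps^{2+2\nu}$. Second,
Poincar\'e's inequality on the sector applies, because $r_n$ has zero mean in
the Neumann case and $g$ vanishes on the edges in the Dirichlet case. It gives
$|(g,r_n)|\le C\ell\|\nabla g\|\|r_n\|$. So Eq.~(\ref{eq:res}) holds for
polygons with $\sigma_n=C\|r_n\|$.

Suppose now that $\Omega$ is not a polygon, so that $1/2<\gamma\le1$. The role
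of Eq.~(\ref{eq:prime}) is played by the bound
\begin{equation}
|\nabla\bu(q)|\le C\Lambda(q),\qquad
\Lambda(q)=K^2\min\big(1,K\rho(q)\big)^{\gamma-1}.
\label{eq:grad}
\end{equation}
As in Eq.~(\ref{eq:sup}), it suffices to prove this for a normalized $f=\Pi f$.
We use the estimate
\begin{equation}
|\nabla F(z)|\le\frac Cs\sup_{B(z,s)}|F|
+C\int_{B(z,s)}\frac{|\nabla^2F(z')|}{|z-z'|}\,d^2z',
\label{eq:green}
\end{equation}
which follows from Green's formula for a disc. At a fixed distance from the
wall, the choice $s=\delta/K$ gives $|\nabla f|\le CK^2$.

Near a wall point of opening $\pi/\nu$, with $\nu=1$ allowed, $\Omega$ is the
image of a half-disc under a conformal map $\Phi$ that satisfies
$|\Phi(z)-\Phi(0)|\asymp|z|^{1/\nu}$ and $|\Phi'(z)|\asymp|z|^{1/\nu-1}$
\cite{pommerenke}. Finitely many such charts, with halved radii, cover the
wall. The Dirichlet integral is conformally invariant, so the odd or even
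extension $F$ of $f\circ\Phi$ obeys $|F|\le CK$ and
$|\nabla^2F|\le CK^3|z|^{2/\nu-2}$ weakly in the full disc. There are three
cases.

(a) If $|z|>K^{-\nu}$, take $s=\delta|z|^{1-1/\nu}/K\le\delta|z|$ in
Eq.~(\ref{eq:green}). Then $|\nabla F|\le CK^2|z|^{1/\nu-1}$, which means
$|\nabla f|\le CK^2$.

(b) If $|z|\le K^{-\nu}$ and $\nu\le1$, take $s=\delta K^{-\nu}$. Both terms
are $O(K^{1+\nu})$, so that $|\nabla f|\le CK^2(K\rho)^{\nu-1}$.

(c) If $|z|\le K^{-\nu}$ and $\nu>1$, take the same $s$. The first term is at
most $CK^2|z|^{1/\nu-1}$. So is the second, because
$|\nabla^2F(z')|\le CK^2|z'|^{1/\nu-2}$ in the disc, and the integral of
$|z'|^{1/\nu-2}/|z-z'|$ over the plane equals $C|z|^{1/\nu-1}$. Again
$|\nabla f|\le CK^2$, and Eq.~(\ref{eq:grad}) is proved.

To estimate $(g,r_n)$ we write the defect as the divergence of a current.
Eq.~(\ref{eq:ftc}) and unitarity give
$(g,Tu_n)=\int_0^\ell dt\,(\nabla g,\langle vL^tu_n\rangle)$. Also
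$(\nabla g,\nabla u_n)=k_n^2(g,u_n)$ and $t_n=k_n\int_0^\ell J_1(k_nt)\,dt$.
Therefore
\begin{equation}
(g,r_n)=(\nabla g,j_n),\qquad
j_n=\int_0^\ell dt\left[\langle vL^tu_n\rangle
-\frac{J_1(k_nt)}{k_n}\nabla u_n\right].
\label{eq:current}
\end{equation}
We take $\sigma_n=\|r_n\|+\|j_n\|/\ell$. Since
$\|R\|_1\le\int|\nabla\bu||\bj|$, Eq.~(\ref{eq:res}) will follow from
\begin{equation}
\int_\Omega\left(|\br|^2+\ell^{-2}|\bj|^2+|\nabla\bu||\bj|\right)
\le C\eps^{2+2\gamma}.
\label{eq:goal}
\end{equation}
By Eq.~(\ref{eq:mean}), the integrand vanishes farther than $\ell$ from the
wall.

Consider the region $\rho<a\ell$ at a corner $p$. Integrating
Eq.~(\ref{eq:grad}) along the images of rays under $\Phi$ gives
$L^t\bu=\bu(p)+O(K\eps^\gamma)$ there for $0\le t\le\ell$. The sign in $L^t$
does no harm, since $\bu(p)=0$ for Dirichlet walls. Using $t_n\le\eps^2/4$,
$|J_1(x)|\le x/2$ and $\langle v\rangle=0$, we find
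\[
|\br|\le CK\eps^\gamma,\qquad
|\bj|\le C\ell K\eps^\gamma+\ell^2|\nabla\bu|,\qquad
\int_{\rho<a\ell}|\nabla\bu|^2\le CK^2\eps^{2\gamma}.
\]
The region has area $O(\ell^2)$, so it contributes $O(\eps^{2+2\gamma})$ to
Eq.~(\ref{eq:goal}).

There remain the points $q$ within $\ell$ of the wall that have
$\rho(q)\ge a\ell$. Here we straighten both the wave and the trajectory. Choose
Cartesian coordinates centred at the nearest wall point, so that $q=(0,y_0)$
and the billiard is locally $y>h(x)$, with $h(0)=h'(0)=0$ and $|h''|\le C$. For
$y\ge0$ put
\[
\bw(x,y)=\bu(x,y+h(x)),\qquad\bw(x,-y)=\eta\,\bw(x,y).
\]
On $B=B(q,3\ell)$, the function $\bw$ has Lipschitz constant $C\Lambda$, where
$\Lambda=\Lambda(q)$. Its value and gradient at $q$ are those of $\bu$. In
these variables the weak form of the eigenvalue equation, boundary condition
included, reads
\[
(\nabla^2+k_n^2)\,w_n=\nabla\cdot G_n,\qquad
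G_n=\begin{pmatrix}0&h'\,{\rm sgn}\,y\\h'\,{\rm sgn}\,y&-h'^2\end{pmatrix}
\nabla w_n .
\]
In particular $|{\bf G}(z)|\le C\Lambda|z-q|$.

Let $\Gamma_n(z)=\frac14Y_0(k_n|z|)$, or $\frac1{2\pi}\ln|z|$ if $k_n=0$. For
$|z|\le6\ell$, its first and second derivatives are bounded by $C/|z|$ and
$C/|z|^2$, uniformly in $n$. The function
\[
W_n(z)=w_n(z)-\int_B\nabla\Gamma_n(z-z')\cdot G_n(z')\,d^2z'
\]
solves the free Helmholtz equation in $B$, and
\begin{equation}
\sup_B|\bW-\bw|\le C\Lambda\ell^2,\qquad
|\nabla(\bW-\bw)(q)|\le C\Lambda\ell .
\label{eq:W}
\end{equation}
The first bound is immediate. For the second, subtract the values of the
integral at $z$ and at $q$. The part $|z'-q|\le2|z-q|$ contributes
$O(\Lambda|z-q|^2)$, and the rest at most
$C\Lambda|z-q|\int_B|z'-q|^{-1}d^2z'=O(\Lambda\ell|z-q|)$.

For a trajectory $q_t=(x_t,y_t)$ that starts at $q$, we have
$L^t\bu=\bw(z_t)$ with
\[
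z_t=\big(x_t,\;(-1)^{b(t)}(y_t-h(x_t))\big).
\]
Let $e_\parallel(x)$ and $e_\perp(x)$ be the unit tangent and inward normal of
the wall at abscissa $x$. The pair
$\big(v_t\cdot e_\parallel(x_t),\,(-1)^{b(t)}v_t\cdot e_\perp(x_t)\big)$ equals
$v$ at $t=0$. It is continuous at each bounce and has a bounded derivative
between bounces. It also differs from $\dot z_t$ by $O(|h'|)=O(\ell)$. Hence
$z_t=q+tv+O(\ell^2)$ for $t\le\ell$, however many glancing bounces occur.

It follows that $L^t\bu=\bW(q+tv)+O(\Lambda\ell^2)$. Applying
Eq.~(\ref{eq:mean}) to $\bW$ and using Eq.~(\ref{eq:W}), we arrive at
\begin{equation}
|\br(q)|\le C\ell^2\Lambda(q),\qquad|\bj(q)|\le C\ell^3\Lambda(q).
\label{eq:wall}
\end{equation}
Since $2\gamma-2>-1$, the integral of $\Lambda^2$ over the layer is
$O(\ell K^4)$. The layer thus contributes $O(\eps^4)$ to Eq.~(\ref{eq:goal}).
As $\gamma\le1$, this completes the proof of Eq.~(\ref{eq:res}).

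We can now compare the two spectra, by an argument that needs no information on
gaps between levels. Applying Eq.~(\ref{eq:smooth}) to a function with
$\Pi f=0$ gives
\[
\|f\|\le\|f-g\|+\|(1-\Pi)g\|\le\|f-g\|+\|\nabla g\|/K
\le C\eps^{-1}(f,Tf)^{1/2}.
\]
The compression $T_\perp$ of $T$ to such functions therefore satisfies
$T_\perp\ge c_1\eps^2$, where $0<c_1\le1$ depends only on $\Omega$. Given
$N\ge2$, we choose $K=k_N/\sqrt{c_1}$. Then $\tau_N\le c_1\eps^2/4$ by
Eq.~(\ref{eq:upper}).

Let $T_\parallel={\rm diag}(t_n)+R$ be the compression of $T$ to the range of
$\Pi$. Put $Z=(1-\Pi)T\Pi$ and $S=Z^*T_\perp^{-1}Z\ge0$.
Eqs.~(\ref{eq:smooth}) and~(\ref{eq:res}) give
$|(f,r_n)|\le C\sigma_n(f,Tf)^{1/2}$ for every $f$. Since $Zu_n=(1-\Pi)r_n$,
\begin{equation}
{\rm Tr}\,S=\sum_n\;\sup_{\Pi f=0}\frac{(f,r_n)^2}{(f,Tf)}
\le C\sum_n\sigma_n^2 .
\label{eq:S}
\end{equation}
For $f=f_\parallel+f_\perp$, the Schwarz inequality gives
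$2|(f_\perp,Zf_\parallel)|\le2(f_\parallel,Sf_\parallel)
+\frac12(f_\perp,T_\perp f_\perp)$. Thus
$T\ge(T_\parallel-2S)\oplus\frac12T_\perp$, and the spectrum of the second
block lies strictly above $\tau_N$. By the min-max principle,
$\tau_1,\dots,\tau_N$ are discrete eigenvalues and
\begin{equation}
\lambda_n(T_\parallel-2S)\le\tau_n\le\lambda_n(T_\parallel),\qquad n\le N,
\label{eq:sandwich}
\end{equation}
where $\lambda_n$ denotes the $n$th smallest eigenvalue of a matrix.

The lengths of these intervals add up to at most $2\,{\rm Tr}\,S$. The $t_n$
are in increasing order because $\eps\le1$, so Lidskii's inequality
\cite{bhatia} gives $\sum_n|\lambda_n(T_\parallel)-t_n|\le\|R\|_1$. Hence
$\sum_{n\le N}|\tau_n-t_n|\le C\eps^{2+2\gamma}$. On $0\le x\le4$ the slope of
$1-J_0(\sqrt x)$ lies between $1/8$ and $1/4$. As $\tau_N\le1/4$,
Eq.~(\ref{eq:recipe}) is solvable and
\begin{equation}
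4|\tau_n-t_n|\le\ell^2|\tilde E_n-E_n|\le8|\tau_n-t_n| .
\label{eq:slope}
\end{equation}
Finally, $K^2\asymp k_N^2\asymp N$ by Weyl's law, and we obtain our main
result. {\it For either boundary condition, every $N\ge2$ and every
$0<\ell\le c/k_N$, the spectrum of $A_\ell$ has $N$ discrete eigenvalues at its
upper end, and the levels that they define through Eq.~(\ref{eq:recipe})
satisfy}
\begin{equation}
\boxed{\;\frac1N\sum_{n=1}^N|\tilde E_n-E_n|\le C\,(k_N\ell)^{2\gamma}\;}
\label{eq:main}
\end{equation}
{\it with $c$ and $C$ depending only on $\Omega$.}

The levels are matched index by index, so none is missed and none is spurious.
The fraction of them that are wrong by more than $x$ mean spacings is at most
$C(k_N\ell)^{2\gamma}/x$, at any energy. If $\ell\ll k_N^{-1-1/\gamma}$, every
one of the $N$ errors is small compared with the spacing. For $\gamma=\infty$
the error vanishes, which recovers the known exact cases such as the rectangle
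\cite{db98,db06}.

As a first illustration, take a smooth wall with curvature $\kappa$, counted
positive on convex parts. The leading error can then be computed. Fix $n$ and
$K$, on which the error terms may now depend, and let $\ell\to0$.
Eqs.~(\ref{eq:wall}) and~(\ref{eq:S}) give ${\rm Tr}\,S=O(\ell^5)$, while
$R=O(\ell^4)$ and distinct $t_n$ differ by order $\ell^2$. For a simple level,
Eq.~(\ref{eq:sandwich}) thus yields $\tau_n=(u_n,Tu_n)+O(\ell^5)$.

On the wall, $\nabla u_n$ is normal in the Dirichlet case and tangential in the
Neumann case. In both, $L^t(v\cdot\nabla u_n)$ is continuous through a bounce.
So $u_n$ lies in the domain of the square of the generator of $L^t$, and the
spectral theorem gives
\[
(u_n,Tu_n)=\frac{\ell^2E_n}{4}
-\frac{\ell^4}{24}\big\|(v\cdot\nabla)^2u_n\big\|^2+o(\ell^4).
\]
If $D^2u$ is the Hessian, then
$\langle[(v\cdot\nabla)^2u]^2\rangle=\frac18(\nabla^2u)^2+\frac14|D^2u|^2$.
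For both boundary conditions,
$\int|D^2u_n|^2=E_n^2-\oint\kappa|\nabla u_n|^2ds$ \cite{grisvard}. The terms
in $E_n$ and $E_n^2$ match the expansion of $1-J_0(k_n\ell)$, and we are left
with
\begin{equation}
\tilde E_n-E_n=\frac{\ell^2}{24}\oint\kappa\,|\nabla u_n|^2\,ds+o(\ell^2).
\label{eq:curv}
\end{equation}

For the unit circle with Dirichlet walls, Rellich's identity \cite{grisvard}
makes the integral equal to $2E_n$ for every normalized eigenfunction.
Degenerate levels are therefore not split at this order, and for all $n$ the
error is $(k_n\ell)^2/48+o(\ell^2)$ mean spacings. The exponent $2\gamma=2$ is
thus attained. Eq.~(\ref{eq:main}) gives the same exponent for the stadium and
the Sinai billiard.

Our second illustration concerns the two pseudo-integrable billiards of
Ref.~\cite{db98}. The $(\pi/5,3\pi/10)$ triangle has a single diffractive
corner, with $\nu=10/3$. Its mean error is therefore $O((k_N\ell)^{20/3})$, and
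halving $\ell$ lowers the bound a hundredfold. For the L-shaped billiard the
power is $4/3$, and here the bound is the true order of the error at all high
energies. More generally, {\it for a polygon with $\sin\pi\gamma>0$, and in
particular for every non-convex polygon,}
\begin{equation}
\frac1N\sum_{n=1}^N|\tilde E_n-E_n|\ge c\,(k_N\ell)^{2\gamma}
\qquad\text{for } N\ge C,\quad k_N\ell\le c .
\label{eq:lower}
\end{equation}

To see this, let $\psi=\rho^\nu\Theta_1(\theta)$ at a corner with $\nu=\gamma$,
and let $\beta_n$ be the coefficient of $\psi$ in $u_n$ as $\rho\to0$. The
termwise bounds behind Eq.~(\ref{eq:prime}) show that, within the sector,
$\bu'$ and $\br$ differ from $(\beta_n\psi)$ and $(\beta_nT\psi)$ by
$O(K\eps^{\nu+1/2})$. To find $T\psi$, write
$\langle(\rho+\ell e^{i\varphi})^\nu\rangle$ as the integral of
$(\rho+z)^\nu dz/(2\pi iz)$ over $|z|=\ell$. Contracting the contour onto the
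pole at $0$ and the cut $z\le-\rho$ gives $T\psi=0$ for $\rho>\ell$, and
\[
T\psi=-\frac{\sin\pi\nu}{\pi}\,\Theta_1(\theta)
\int_\rho^\ell(s-\rho)^\nu\,\frac{ds}{s}\qquad(\rho<\ell).
\]
Hence $(\psi,T\psi)=-c\,\ell^{2+2\nu}$. The other corners contribute to $R$
either nothing or a higher power of $\eps$. Ky Fan's inequality \cite{bhatia}
and Eq.~(\ref{eq:sandwich}) now give, uniformly in $N$,
\begin{equation}
\sum_{n\le N}(t_n-\tau_n)\ge-\sum_{n\le N}R_{nn}
\ge c\,\ell^{2+2\nu}\sum_{n\le N}\beta_n^2-o(\eps^{2+2\nu}).
\label{eq:fan}
\end{equation}

It remains to bound the last sum from below. Let $\phi=\chi(\rho/s)\psi$, where
$s$ is small and $\chi$ is a smooth cutoff equal to $1$ near $0$. By scaling,
$\|H^m\phi\|=C_ms^{1+\nu-2m}$ for every integer $m\ge0$. Split $\phi$ into its
component on the states $n\le N$ and its components on the remaining states
with $2^ik_N\le k_n<2^{i+1}k_N$. Apply Eq.~(\ref{eq:prime}), which holds for
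every cutoff, to the latter. Dividing by $\rho^\nu$ and letting $\rho\to0$, we
get
\[
1\le Cs^{1+\nu}\Big(\sum_{n\le N}\beta_n^2\Big)^{1/2}
+C\sum_{i\ge0}(2^ik_Ns)^{1+\nu-2m}.
\]
Fix $2m>1+\nu$ and take $k_Ns$ to be a large constant, which is possible for
large $N$. The second term is then below $1/2$, so that
$\sum_{n\le N}\beta_n^2\ge ck_N^{2+2\nu}$. Eqs.~(\ref{eq:fan})
and~(\ref{eq:slope}) yield Eq.~(\ref{eq:lower}).

Ref.~\cite{db98} left open how diffraction could enter the recipe.
Eq.~(\ref{eq:main}) shows that short flights recover its effect on the levels
without any diffractive orbits. In a polygon, the remaining error can also be
removed altogether, by rewriting the classical heat kernel of a wedge
\cite{wedge}. On the angular mode of order $\mu=j\nu$, the radial kernel of
$e^{-sH}$ with respect to $\rho'd\rho'$ is
$(2s)^{-1}e^{-(\rho^2+\rho'^2)/4s}I_\mu(\rho\rho'/2s)$. Moreover,
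\begin{align*}
e^{-sH}&=\int_0^\infty d\ell\;\frac{\ell}{2s}\,e^{-\ell^2/4s}J_0(\ell\sqrt H),\\
I_\mu(x)&=\frac1\pi\int_0^\pi e^{x\cos\theta}\cos\mu\theta\,d\theta
-\frac{\sin\pi\mu}{\pi}\int_0^\infty e^{-x\cosh\zeta-\mu\zeta}\,d\zeta .
\end{align*}
By unfolding, the first term in $I_\mu$ gives the same Gaussian transform of
$A_\ell$. In the second we substitute
$\ell^2=\rho^2+\rho'^2+2\rho\rho'\cosh\zeta$. Uniqueness of the Laplace
transform then shows that $D=J_0(\ell\sqrt H)-A_\ell$ has the radial kernel
\begin{equation}
D_\mu(\rho,\rho')=-\frac{\sin\pi\mu}{\pi}\,
\frac{e^{-\mu\zeta}}{\rho\rho'\sinh\zeta}\qquad(\rho+\rho'<\ell),
\label{eq:D}
\end{equation}
and zero otherwise. Now
$J_0(\ell\sqrt H)=\langle\cos(\ell\sqrt H\sin\varphi)\rangle$, and waves travel
at unit speed. For $\ell$ below a threshold set by the polygon alone, this
operator therefore agrees locally with that of a plane, a half-plane or a
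wedge. Adding one $D$ per corner to $A_\ell$ thus produces the eigenvalues
$J_0(k_n\ell)$ exactly, for all $n$.

A finite set of arbitrary trajectories is enough to realize
Eq.~(\ref{eq:main}). Divide $\Omega$ into the Voronoi cells $\omega_i$ of a
maximal $\xi$-separated set, with $\xi\le\ell$. Launch ${\cal N}$ independent
flights, uniformly in position and direction, and let $n_{ij}$ be the sum of
$\eta^{b(\ell)}$ over those that lead from $\omega_i$ to $\omega_j$. The matrix
\[
\hat A_{ij}=\frac{|\Omega|\,(n_{ij}+n_{ji})}
{2{\cal N}\sqrt{|\omega_i||\omega_j|}}
\]
has expectation $QA_\ell Q$, where $Q$ averages over cells. For $f=\Pi f$,
Sobolev extension and Poincar\'e's inequality give $\|f-Qf\|\le C\xi K\|f\|$.
With the functions $Qf$ as trial functions, and $\|T\|\le2$, the $n$th
eigenvalue of $QTQ$ on the range of $Q$ lies between $\tau_n$ and
$\lambda_n(T_\parallel)+C\eps\xi K$. Since $|\omega_i|\ge c\xi^2$, the sampling
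error has mean square Frobenius norm at most $C\xi^{-4}/{\cal N}$. Let
$\hat E_n$ be the levels obtained from the eigenvalues of $\hat A$, truncated
to the interval $[J_0(2),1]$. The Hoffman--Wielandt inequality \cite{bhatia}
gives
\begin{equation}
\mathbb E\;\frac1N\sum_{n\le N}|\hat E_n-E_n|
\le C\left[(k_N\ell)^{2\gamma}+\frac{k_N^2\,\xi}{\ell}
+\frac{1}{\ell^2\xi^2\sqrt{N{\cal N}}}\right].
\label{eq:finite}
\end{equation}
For any prescribed accuracy, a number of flights polynomial in $N$ suffices. We
do not claim that this cost competes with boundary integral methods. Our
estimates also concern short flights only, and do not locate the peaks of the
long-time power spectrum used in Ref.~\cite{db98}. Whether the exponent is
optimal for polygons with $\sin\pi\gamma<0$ is left open.

The results may be collected as follows:
\vskip 0.1in

$\bullet$ (i)~in any piecewise smooth planar billiard without cusps, arbitrary
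trajectories of length $\ell$ determine the exact Dirichlet or Neumann levels
with a mean error of $O((k\ell)^{2\gamma})$ spacings, uniformly in the energy
and whatever the nature of the dynamics;

$\bullet$ (ii)~this order is attained at all high energies in non-convex
polygons, and for a smooth wall the leading error of a simple level is the
curvature integral in Eq.~(\ref{eq:curv});

$\bullet$ (iii)~the same accuracy is reached with polynomially many random
flights, and in polygons an explicit term at each diffractive corner makes the
correspondence exact.

\begin{thebibliography}{99}
\bibitem{caustics} Ref.~\cite{db98} also attaches a phase to each caustic. We
omit it, and the theorem shows that short flights do not need it. Our units are
$\hbar=2m=1$, and the classical speed is one.
\end{thebibliography}

\end{document}
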